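\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\m}{{\mathcal M}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[Canonically Fibered Surfaces]{The Structure of Canonically Fibered Surfaces of Genus Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the solution of Xiao's conjecture, a canonically fibered surface of large geometric genus has relative genus $g\le4$. We determine the structure of the surfaces with $g=4$: they are all cyclic triple covers of elliptic surfaces, and they satisfy $K^2=8p_g+O(1)$. Over an elliptic base we find their equations, up to \'etale base change. We also answer Xiao's question on the optimal Noether inequality for canonically fibered surfaces: it is $K^2\ge 2g\,p_g+O(1)$ for each of $g=2,3,4$.
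\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the Results}

Let $X$ be a minimal surface of general type whose canonical image is a curve. If $p_g(X)$ is large, the Stein factorization of the canonical map is a morphism $f:X\to C$ \cite{B}. We call $f$ a \emph{canonically fibered surface}, and the genus $g$ of a general fiber $F$ its \emph{relative genus}.

A. Beauville showed that $g\le5$ for large $p_g(X)$. G. Xiao then posed two problems \cite[Problem 6]{X2}. The first was to exclude $g=5$. This was done by X. Sun \cite{S} for hyperelliptic fibers, and by X. Chen \cite{C} and H. Benammar Ammar, X. Chen and N. Grieve \cite{BCG} in general. The last paper repairs a gap in \cite{C} concerning trigonal fibers.

The second problem was to find, for each $g$, the best constant $s_g$ in
\[
K_X^2\ge s_g\,p_g(X)+O(1).
\]
Xiao proved that $s_2=4$ \cite{X3}, and R. Pignatelli classified the surfaces near this bound \cite{Pg}. For non-hyperelliptic fibers of genus $3$ and $4$, the best known coefficients are $16/3$ and $22/3$, respectively \cite{BCG}. X. L\"u showed that genus $4$ does occur with unbounded $p_g$, though not with hyperelliptic fibers \cite{L}.

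Thus $4$ is the largest relative genus, and one would like to know which surfaces attain it. Our main theorem says that they all arise in one way. Let $C_0$ be the elliptic curve $\zeta^2=\xi^3-1$.

\begin{thm}\label{THM4}
Let $f:X\to C$ be a canonically fibered surface of relative genus $4$, with $p_g(X)$ sufficiently large. Then $X$ has an automorphism of order $3$ over $C$ whose quotient is an elliptic fibration. The horizontal part of its fixed locus is a trisection $\Gamma$, and the horizontal fixed part of $|K_X|$ is $2\Gamma$. Moreover, one of the following holds.
\begin{enumerate}
\item $C\cong\PP^1$ and $8p_g(X)-16\le K_X^2\le 8p_g(X)+O(1)$.
\item $C$ is isogenous to $C_0$ and $K_X^2=8p_g(X)$. After an \'etale base change, $f$ is a pullback of one of the fibrations $X_c\to C_0$ given by \eqref{ECURVE} and \eqref{ESOL}.
\end{enumerate}
Both cases occur with unbounded $p_g(X)$.
\end{thm}

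\begin{thm}\label{THM3}
Let $f:X\to C$ be a canonically fibered surface of relative genus $3$, with $p_g(X)$ sufficiently large. Then
\[
K_X^2\ge 6p_g(X)-10,
\]
and equality occurs for every odd $p_g\ge3$. If $F$ is not bielliptic, then $K_X^2\ge\frac{19}3p_g(X)+O(1)$.
\end{thm}

Consequently $s_g=2g$ for $g=2,3,4$, which settles Xiao's second problem. We do not make the threshold for $p_g(X)$ or the terms $O(1)$ explicit.

The \emph{relative irregularity} of a fibration is $q_f=q(X)-g(C)$. G. P. Pirola \cite{P} found non-isotrivial fibrations with $g=4$ and $q_f=3$, whose fibers are cyclic triple covers of elliptic curves (see also \cite{GM}). The heart of Theorem \ref{THM4} is a converse to his construction.

\begin{thm}\label{THMQ3}
Let $f:X\to C$ be a relatively minimal, non-isotrivial fibration of genus $4$ with $q_f=3$ and $g(C)\le1$. Then $F$ is a cyclic triple cover of an elliptic curve, $C$ is isogenous to $C_0$, and after an \'etale base change $f$ is a pullback of some $X_c\to C_0$.
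\end{thm}

Known results are collected in \S\ref{SECBASIC}, and the argument is sketched in \S\ref{SECOUT}. In \S\ref{SECTHETA} we map the fibers onto elliptic curves, and in \S\ref{SECLIMIT} we reduce to fibrations with $q_f=g-1$. Theorem \ref{THMQ3} is proved in \S\ref{SECQ3}. The invariants are computed in \S\ref{SECNC}, which also contains the examples.

\subsection*{Convention}
The ground field is $\BC$. ``Bounded'' and $O(1)$ refer to absolute constants. We write $K_f=K_X-f^*K_C$, $\E=f_*\omega_f$ and $\chi_f=\deg\E$.

\section{Basic Setup}\label{SECBASIC}

\begin{thm}[Xiao \cite{X1}]
If $f:X\to C$ is canonically fibered and $p_g(X)\ge3$, then $g(C)\le1$.
\end{thm}

By definition there is a line subbundle $L\subset\E$ with $H^0(K_X)=H^0(L\otimes\omega_C)$. Put $M=\E/L$ and $d=\deg L$. The bundle $\E$ is nef \cite{F}, so Riemann-Roch gives
\begin{equation}\label{EDEG}
d=p_g(X)+1-g(C),\qquad 0\le\deg M\le(g-1)(1-g(C)).
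\end{equation}

The rest of this section applies to any line subbundle $L\subset\E$, for any fibration of a minimal surface of general type over a curve of genus at most $1$. The map $f^*L\to\omega_f$ gives a numerical equivalence
\[
K_f\equiv dF+R+V,\qquad R=\sum n_iR_i,
\]
where $V\ge0$ is vertical and the $R_i$ are distinct irreducible horizontal curves. If $v$ is a local generator of $L$, then $R$ cuts out on $F$ the divisor of the $1$-form $v$. Let $r_i=R_iF$ and $\varepsilon_i=K_fR_i+R_i^2$. By adjunction and the Hurwitz formula, $\varepsilon_i\ge0$. The next estimate goes back to Xiao and Sun \cite{S}.

\begin{lem}\label{LEMNUM}
We have $(n_i+1)K_fR_i\ge r_id+n_i\varepsilon_i$ and
\[
K_f^2\ge\Big(2g-2+\sum\frac{r_in_i}{n_i+1}\Big)d+\sum\frac{n_i^2}{n_i+1}\varepsilon_i .
\]
\end{lem}

\begin{proof}
Use $K_fR_i\ge r_id+n_iR_i^2$ and $K_f^2\ge(2g-2)d+K_fR$.
\end{proof}

\begin{thm}[Miyaoka {\cite[Theorem 1.3(i), $\alpha=1$]{M}}]\label{THMMIY}
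An irreducible curve $\Gamma$ of geometric genus $\gamma$ on a surface $X$ of general type satisfies
\[
K_X\Gamma-\Gamma^2\le6(\gamma-1)+2\big(3c_2(X)-K_X^2\big).
\]
\end{thm}

\begin{lem}\label{LEMNONRED}
If $g=4$ and $R$ is reduced, then $d\le144\deg M+4-4g(C)$.
\end{lem}

\begin{proof}
Put $\mu=\deg M$. The Miyaoka-Yau inequality and Lemma \ref{LEMNUM} give
\[
0\le9\chi(\CO_X)-K_X^2\le9(d+\mu)-K_f^2\le9\mu-\tfrac12\sum\varepsilon_i .
\]
Hence $3c_2(X)-K_X^2\le36\mu$ and $K_XR_1+R_1^2\le\varepsilon_1\le18\mu$. By Theorem \ref{THMMIY}, $K_XR_1-R_1^2\le126\mu$. So $K_XR_1\le72\mu$, and
\[
r_1d/2\le K_fR_1\le72\mu+(2-2g(C))r_1.\qedhere
\]
\end{proof}

\section{Outline of Our Proof}\label{SECOUT}

By \eqref{EDEG}, almost all the degree of $\E$ lies in $L$. We exploit this through the Jacobian $J$ of $F$, in three steps.
\begin{itemize}
\item The hyperplane $M^\vee\subset\operatorname{Lie}J$ is tangent to an abelian subvariety $A$. Otherwise a Wronskian of theta functions along $M^\vee$ would have too many zeros at the singular fibers. The use of evaluation maps along a leaf follows the slope method of transcendence theory, as in \cite{Bo}.
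\item The variation of $A$ is bounded, while that of the elliptic curve $J/A$ grows with $p_g(X)$. From an unbounded sequence of surfaces we therefore extract a fibration in which $A$ is constant. Its base has genus at most $1$, by the geometric Mordell theorem.
\item For $g=4$, this fibration carries three closed $1$-forms, and their wedge products determine the quadric through the canonical curve. This is the adjoint construction of Collino and Pirola \cite{CP}; see also \cite{RZ}. Part of the quadric is constant. Expanding along a multiple component of $R$, we show that this part is a square. The fibers then obey a differential equation which can be solved completely.
\end{itemize}

\section{An Elliptic Quotient of the Fibers}\label{SECTHETA}

In this section and the next, $f:X\to C$ is canonically fibered with $g\in\{3,4\}$. In particular $\deg M\le3$.

\begin{prop}\label{PROPSPLIT}
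For $p_g(X)$ large, the Jacobians $J$ of the smooth fibers contain a family of abelian subvarieties $A$ with $\operatorname{Lie}A=M^\vee$. The degree $n$ of $F\to E=J/A$ is bounded.
\end{prop}

The form $v$ is then pulled back from $E$, so $R$ cuts out the ramification divisor of $F\to E$. We recall from \cite[\S12.1]{BL} the following facts on an abelian subvariety $A$ of codimension one in a principally polarized $(J,\Theta)$. Let $E^*$ be the complementary elliptic curve and $n=\Theta E^*$. Then $A\cap E^*=E^*[n]$, $J/A\cong E^*$, and $\Theta|_A$ has type $(1,\dots,1,n)$. For $J=J(F)$, this $n$ is the degree of $F\to J/A$.

\subsection{Semistable Reduction}\label{SSECSS}

Let $T_p$ be the local monodromy on $H_1(F,\BZ)$ at $p\in C$, and let $\Sigma=\{p:T_p\ne1\}$. Fix $e\ge2$ such that $T^e$ is unipotent for every quasi-unipotent $T\in\Sp(2g,\BZ)$. Choose a Galois cover $\rho:C'\to C$, of degree $D$ say, with ramification index $e$ over $\Sigma$ and three further points, and unramified elsewhere. The fibration becomes semistable over $C'$. Let $\E'\subset\rho^*\E$ be its Hodge bundle, let $M'\subset\rho^*M$ be the image of $\E'$, and put $\lambda=\deg\E'/D$. The bundle $M'$ is nef, of degree at most $3D$.

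Let $t$ be a local coordinate at $p$. Since $\E$ is the upper canonical extension \cite{K}, the sheaf $\E'$ is generated over $p$ by $t^{w_1}e_1,\dots,t^{w_g}e_g$ for some frame $(e_i)$ of $\E$. Here $w_i\in[0,1)\cap\frac1e\BZ$, and all $w_i$ vanish if $T_p$ is unipotent. Hence
\begin{equation}\label{ECHI}
0\le\chi_f-\lambda\le g\cdot\#\{p:T_p\text{ is not unipotent}\}.
\end{equation}
The Arakelov inequality \cite{D} on $C'$ gives $\lambda\le\frac g2(|\Sigma|+3)$. Therefore
\begin{equation}\label{ESIGMA}
\chi_f\le6|\Sigma|+6.
\end{equation}

Call $p$ \emph{exceptional} if the inertia group of a point over $p$ acts nontrivially on the fiber of $M'$. It acts trivially on the fiber of $\rho^*M$, so $M'\ne\rho^*M$ at each of the $D/e$ points over an exceptional $p$. As $\deg\rho^*M-\deg M'\le3D$, there are at most $3e$ exceptional points. There are none if $g(C)=1$.

\subsection{A Wronskian of Theta Functions}

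Let $N=1536e$. For $a\in(\BZ/N)^g$ put
\[
\theta_a(\tau,z)=\sum_{k\equiv a\ (N)}\exp\big(\pi i\,k^{T}\tau k/N+2\pi i\,k^{T}z\big).
\]
These functions form a basis of $H^0(J,N\Theta)$. If $\gamma\in\Sp(2g,\BZ)$ has blocks $\gamma_{ij}$, a change of symplectic basis by $\gamma$ multiplies the vector $(\theta_a)$ by
\begin{equation}\label{ETRANS}
\det(\gamma_{21}\tau+\gamma_{22})^{1/2}\,\exp(\text{a quadratic form in }z)\,U(\gamma),
\end{equation}
where $U(\gamma)$ is a constant matrix \cite{I}. As $N^g$ is even, $\det U$ is a character of $\Sp(2g,\BZ)$. It is trivial because $g\ge3$.

Consider triples $(J,\Lambda,[\theta])$, where $\Lambda\subset\operatorname{Lie}J$ is a hyperplane and $[\theta]\in|N\Theta|$. With a level structure on $J$, they are parametrized by a variety. The conditions that $\theta|_\Lambda$ vanish to order at least $k$ at $0$ define a decreasing sequence of Zariski closed subsets. Hence there is a constant $k_0$ such that vanishing to order $k_0$ implies $\theta|_\Lambda\equiv0$.

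Now take $\Lambda=(M')^\vee\subset(\E')^\vee$, and assume that
\begin{equation}\label{EINDEP}
\text{the }\theta_a|_\Lambda\text{ are linearly independent on some smooth fiber.}
\end{equation}
Form the matrix of Taylor coefficients of the $\theta_a|_\Lambda$ at $0$. Let $l_0+\dots+l_k$ be the generic rank of its part of degree at most $k$. Then $\sum_{k<k_0}l_k=N^g$.

Consider the maximal minors which use $l_k$ coefficients of degree $k$ for each $k$. They are not all zero. They do not change when all $\theta_a$ are multiplied by a power series with constant term $1$, since a minor using more than $l_0+\dots+l_k$ coefficients of degree at most $k$ vanishes. By \eqref{ETRANS}, these minors define, away from $\rho^{-1}(\Sigma)$, a nonzero section $\Phi$ of
\[
\mathcal G=(\det\E')^{N^g/2}\otimes\bigotimes_{k<k_0}\wedge^{l_k}\operatorname{Sym}^kM'.
\]
Since $M'$ is nef, its maximal slope is at most $\deg M'\le3D$. So the maximal slope of $\mathcal G$ satisfies
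\begin{equation}\label{EMU}
\mu_{\max}(\mathcal G)\le DN^g(\lambda/2+3k_0).
\end{equation}

\begin{lem}\label{LEMZEROS}
The section $\Phi$ is holomorphic on $C'$. Over a point $p\in\Sigma$ which is not exceptional, it has order at least $N^{g+1}/256e$ with respect to a local coordinate $t$ of $C$.
\end{lem}

\begin{proof}
For a suitable symplectic basis near $p$, the forms $dz_i$ are a frame of $\E'$ and
\[
\tau=\frac{\log t}{2\pi i}B+(\text{a holomorphic function of }t^{1/e}).
\]
Here $B$ is positive semidefinite, $eB$ is integral, and $B=0$ exactly when $T_p$ has finite order. Thus $\theta_a$ has order at least $\min_{k\equiv a}k^TBk/2N\ge0$, and $\Phi$ is holomorphic. For the second claim, it suffices to find $N^g/2$ independent constant linear combinations of the $\theta_a$ whose restrictions to $\Lambda$ have order at least $N/128e$.

Suppose that $B$ has rank $r\ge1$. It defines a norm on $\BZ^g/\ker B\cong\BZ^r$ in which distinct points are at least $e^{-1/2}$ apart. By comparing volumes, at most $(N/4+1)^r\le N^r/2$ points satisfy $k^TBk<N^2/64e$. So at least half of the $\theta_a$ have order at least $N/128e$.

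Suppose that $B=0$. The limit $J_0$ is then an abelian variety, on which $T_p$ acts as a nontrivial polarized automorphism. As $p$ is not exceptional, $T_p$ is the identity on the hyperplane $\Lambda_0$. So $\Lambda_0$ is the Lie algebra of an abelian subvariety $A_0$ fixed pointwise by $T_p$. Let $n_0$ be the degree of the complementary elliptic curve. Then $T_p$ acts nontrivially on this curve and fixes its $n_0$-torsion, so $n_0\le2$. Hence $h^0(A_0,N\Theta)\le2N^{g-1}$.

The normal bundle of $A_0$ is trivial. So the sections of $N\Theta$ on $J_0$ vanishing to order $N/4$ along $A_0$ form a space of dimension at least $N^g/2$. Extend such a section as a constant combination $\theta$ of the $\theta_a$. By the heat equation, the coefficient of $t^{k/e}$ in $\theta|_\Lambda$ is a combination of $z$-derivatives of $\theta|_{J_0}$ of order at most $2k$, evaluated on $\Lambda_0$. It vanishes for $k<N/8$. Thus $\theta|_\Lambda$ has order at least $N/8e$.
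\end{proof}

\subsection{Proof of Proposition \ref{PROPSPLIT}}

Under \eqref{EINDEP}, the zero divisor of $\Phi$ has degree at most $\mu_{\max}(\mathcal G)$. Since $N/256e=6$, Lemma \ref{LEMZEROS} and \eqref{EMU} give
\[
6(|\Sigma|-3e)\le\chi_f/2+3k_0 .
\]
With \eqref{ESIGMA}, this bounds $\chi_f$. So \eqref{EINDEP} fails for large $p_g(X)$.

Thus, on every smooth fiber, $\exp\Lambda$ lies in a member of $|N\Theta|$. Its Zariski closure is an abelian subvariety $A$ of dimension $g-1$, with Lie algebra $\Lambda$. We have $(g-1)!\,n=\Theta^{g-1}A\le N\,g!$, so $n\le Ng$. Finally, the real subspace $\Lambda\subset H_1(F,\BR)$ is rational and varies continuously. It is therefore locally constant, and the subvarieties $A$ form a family. \qed

\section{Passing to a Limit}\label{SECLIMIT}

From now on $p_g(X)$ is large. In this section we assume $n\ge3$. There are finitely many possible pairs $(g,n)$, and we fix one.

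\subsection{The Classifying Map}

Let $\CA$ be the fine moduli space of abelian $(g-1)$-folds $A$ with a polarization of type $(1,\dots,1,n)$ and a basis of $A[3n]$. Let $\CA^*$ be its Satake compactification, with its ample Hodge class $H$.

Let $\Z$ parametrize smooth curves $F$ of genus $g$ together with such an $A\subset J(F)$, carrying the induced polarization. An automorphism of $F$ which is trivial on $A$ is trivial on $E^*[n]$, hence on $E^*$, hence on $F$. So $\Z$ is a fine moduli space. It has morphisms $\pi:\Z\to\CA$ and $j:\Z\to\PP^1$, the latter being the $j$-invariant of $E$. By the Torelli theorem, $(\pi,j)$ has finite fibers.

We will use twice the following remark. Let $Z\subset\CA^*$ be a fixed closed subset. It is cut out by sections of a fixed multiple of $H$. So if a curve maps to $\CA^*$ with bounded $H$-degree, and not into $Z$, then boundedly many of its points map to $Z$.

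Let $\widetilde C\to C$ be a connected cover obtained by choosing a basis of $A[3n]$. Its degree $\widetilde D$ is bounded, and there is a classifying map $h:\widetilde C\dashrightarrow\Z$. The Hodge bundle of $A$ over $C'$ is $M'$, so
\begin{equation}\label{EHDEG}
\deg(\pi h)^*H\le\widetilde D\deg M=O(1).
\end{equation}
By the remark, $A$ has potentially good reduction outside boundedly many points. Outside these and the exceptional points, its local monodromy is trivial. Hence $g(\widetilde C)$ is bounded.

If $T_p$ is trivial on $H_1(A)$, it is trivial modulo $n\ge3$ on $H_1(E^*)$, and so it is unipotent. Now \eqref{ECHI} gives $\lambda=\chi_f+O(1)$. The Hodge bundle of $E$ over $C'$ has degree $D\lambda-\deg M'$. Therefore
\begin{equation}\label{ELAMBDA}
\lambda=d+O(1),\qquad \deg(jh)/\widetilde D=12d+O(1).
\end{equation}
If $g(C)=1$, then $\deg M=0$. In that case $\pi h$ is constant, $\widetilde C\to C$ is \'etale, $f$ is semistable, and both error terms in \eqref{ELAMBDA} vanish.

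\subsection{Counting Nodes}

Let $\delta_0$ be the number of non-separating nodes in the fibers of the smooth semistable model over $C'$, divided by $D$.

\begin{lem}\label{LEMDELTA}
We have $\delta_0=12d/n+O(1)$, and $\delta_0=12d/n$ if $g(C)=1$.
\end{lem}

\begin{proof}
Normalize $\Z$, and take a normal projective compactification $\overline\Z$ to which $\pi$, $j$ and the map to $\overline\m_g$ extend. Let $\Delta_0$ be the pullback of the boundary divisor of irreducible nodal curves on the moduli stack. We claim that the $\BQ$-Cartier divisor $\Delta=n\Delta_0-j^*(\infty)$ is supported over $\CA^*\setminus\CA$.

Take a disk in $\pi^{-1}(\CA)$ which meets the boundary of $\overline\Z$ only at its center. The monodromy $T$ is trivial on $H_1(A)$, so it is unipotent as above. Thus $(T-1)x=\pm\sum\langle x,\gamma\rangle\gamma$, summed over the non-separating vanishing cycles $\gamma$. For $x\in H_1(A)$ we get $\sum\langle x,\gamma\rangle^2=0$. So every $\gamma$ lies in $H_1(E^*)$. These classes are primitive and mutually orthogonal, hence equal up to sign. The intersection form on $H_1(E^*)$ is $n$ times a unimodular form, so each $\gamma$ contributes $n$ to the pole of $j$. This proves the claim.

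Choose finitely many hypersurface sections $G_i$ of $\CA^*$ which cut out its boundary. For a constant $k$, the divisors $k\pi^*G_i\pm\Delta$ are effective on each component of $\overline\Z$ not mapped into $G_i$. Some $G_i$ does not contain $\pi h(\widetilde C)$. So $|\deg h^*\Delta|\le k\deg(\pi h)^*G_i$, and we conclude by \eqref{EHDEG} and \eqref{ELAMBDA}.
\end{proof}

\subsection{A Fibration with Constant $A$}

\begin{prop}\label{PROPLIMIT}
Let $\U\subset\Z$ be constructible. Suppose that there are canonically fibered surfaces with unbounded $p_g$ whose general fibers lie in $\U$. Then there is a fibration over a curve of genus at most $1$, with general fiber in $\U$, in which $A$ is constant and $E$ is not. It is non-isotrivial and has $q_f=g-1$.
\end{prop}

\begin{proof}
Let $h_i:\widetilde C_i\dashrightarrow\Z$ be the classifying maps of a sequence with $p_g\to\infty$. Choose a closed subset $\Y\subset\Z$ which is minimal among those containing the images of infinitely many $h_i$, and discard the other $h_i$. Then $\Y$ is irreducible, $\U$ contains a dense open subset of $\Y$, and a proper closed subset of $\Y$ contains the images of only finitely many $h_i$.

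By \eqref{ELAMBDA}, $\deg(jh_i)\to\infty$. So, by Kodaira's lemma, every big divisor on a projective model of $\Y$ has unbounded degree on the $h_i$. By \eqref{EHDEG}, $\pi^*H$ is not big. Hence the general fibers of $\pi|_\Y$ have positive dimension. They are curves on which $j$ is nonconstant.

We can thus find a dense open subset $S_0$ of the closure of $\pi(\Y)$, a finite map $S\to S_0$, and a smooth projective family of connected curves $\Y'\to S$ which is birational to $\Y$ over $S_0$. Let $\gamma$ be the genus of these curves. It suffices to show that $\gamma\le1$, since we can then restrict the universal curve to a general fiber of $\Y'\to S$.

Suppose that $\gamma\ge2$. The map $\Y'\to\CA^*\times\overline\m_{\gamma,1}$ has finite fibers, so the pullback of an ample class is big. By the remark above, for almost all $i$ the map $h_i$ defines a smooth family of pointed curves of genus $\gamma$ over the complement of a bounded number of points in $\widetilde C_i$. Also $g(\widetilde C_i)$ is bounded.

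Under these conditions the degree of $\widetilde C_i\to\overline\m_{\gamma,1}$ is bounded. Indeed, after a base change of bounded degree and genus the family is semistable. If it is not isotrivial, then $\omega^2$ and the degree of $\omega$ on the section are bounded in terms of $\gamma$, the genus of the base and the number of singular fibers \cite{A,EV}. If it is isotrivial, we may take it to be a product and use the Hurwitz formula. So a big divisor has bounded degree on the $h_i$, a contradiction.
\end{proof}

\section{Fibrations of Genus Four and Relative Irregularity Three}\label{SECQ3}

\begin{lem}\label{LEMCDF}
Let $f:X\to C$ be a relatively minimal, non-isotrivial fibration with $g\in\{3,4\}$ and $q_f=g-1$.
\begin{enumerate}
\item If $g-1$ holomorphic $1$-forms on $X$ are independent on $F$, then their pairwise wedge products are not all zero.
\item $F$ is not hyperelliptic.
\item Let $g=4$. If two holomorphic $1$-forms on $X$ are independent on $F$ and have zero wedge product, they are pulled back from a curve of genus $2$. In particular, their ratio has even degree on $F$.
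\end{enumerate}
\end{lem}

\begin{proof}
By the Castelnuovo-de Franchis theorem, $k\ge2$ such forms with vanishing wedge products come from a fixed curve $B$ of genus at least $k$, which is dominated by $F$. As $f$ is not isotrivial, $F\to B$ is ramified. So $g(B)\le g-2$ by the Hurwitz formula. This gives (1) and (3).

A hyperelliptic involution would act by $-1$ on $\E$, hence on $H^0(K_X)$. The $g-1$ anti-invariant $1$-forms on $X$ would then have vanishing wedge products, contrary to (1).
\end{proof}

\subsection{The Adjoint Quadric}

Let $f$ be as in Theorem \ref{THMQ3}. Choose holomorphic $1$-forms $\omega_1,\omega_2,\omega_3$ on $X$ which are independent on $F$. Let $W$ be the span of their restrictions. Then $\E=L\oplus(W\otimes\CO_C)$, where $L$ is the Hodge bundle of the variable elliptic factor of $J$, and $d=\deg L>0$.

Let $v$ be a local generator of $L$ and $t$ a local coordinate on $C$. If $g(C)=1$, we take $dt$ to be a global form. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, write
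\begin{equation}\label{EADJ}
\omega_j\wedge\omega_k=\Big(\sum_lm_{il}\,\omega_l+\alpha_i(t)v\Big)\wedge dt .
\end{equation}
Here $m_{il}\,dt\in H^0(K_C)$. So the matrix $m$ is \emph{constant}, and $m=0$ if $C\cong\PP^1$. If $g(C)=1$, adding constant multiples of $dt$ to the $\omega_i$ changes $m$ by an arbitrary skew matrix. We may therefore assume that $m$ is symmetric.

In local coordinates $(z,t)$ on $X$, write $\omega_i=d\varphi_i$ and $\varphi=(\varphi_1,\varphi_2,\varphi_3)$. Then \eqref{EADJ} reads
\begin{equation}\label{ECROSS}
\varphi_z\times\varphi_t=m\varphi_z+(v/dz)\,\alpha .
\end{equation}
Taking the scalar product with $\varphi_z$, we see that the quadric
\[
Q=\sum m_{il}\,\omega_i\omega_l+(\alpha_1\omega_1+\alpha_2\omega_2+\alpha_3\omega_3)\,v
\]
contains the canonical curve $F\subset\PP^3$. By Lemma \ref{LEMCDF}(1), $Q\ne0$. So $Q$ has rank at least $3$, which forces $m\ne0$. Hence $g(C)=1$.

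Now $X$ is minimal of general type, and Lemma \ref{LEMNONRED} applies with $\deg M=0$. As $d>0$, the divisor $R$ has a component $\Gamma$ of multiplicity $\nu\ge2$. At a general point of $\Gamma$, choose $z$ so that $\Gamma=\{z=0\}$, and expand
\[
\varphi=\gamma(t)+z\,u(t)+\tfrac12z^2w(t)+\cdots .
\]
Since $K_F$ is very ample and $v$ vanishes doubly at this point, the vectors $u$ and $w$ are linearly independent. The terms of order $0$ and $1$ in \eqref{ECROSS} are
\begin{equation}\label{EORD}
u\times\dot\gamma=mu,\qquad w\times\dot\gamma+u\times\dot u=mw .
\end{equation}
In particular $m(u,u)=0$.

\begin{prop}\label{PROPRANK}
The matrix $m$ has rank $1$.
\end{prop}

\begin{proof}
\emph{Suppose that $m$ has rank $3$.} Pair the first equation of \eqref{EORD} with $w$, and the second with $u$. This gives
\[
m(u,w)=\det(u,\dot\gamma,w)=-\det(w,\dot\gamma,u)=-m(u,w),
\]
so $m(u,w)=0$. Since $m$ is constant, differentiating $m(u,u)=0$ gives $m(u,\dot u)=0$. Thus $u,\dot u,w$ lie in the plane orthogonal to $mu\ne0$. Pairing the second equation with $w$ now gives $m(w,w)=\det(u,\dot u,w)=0$. So $u$ and $w$ span an isotropic plane, which is impossible.

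\smallskip
\emph{Suppose that $m$ has rank $2$.} After changing the basis and scaling $dt$, we have $Q=2\omega_1\omega_2+(\sum\alpha_i\omega_i)v$, and \eqref{EADJ} becomes
\begin{equation}\label{ERANK2}
\begin{aligned}
\omega_2\wedge(\omega_3-dt)&=\alpha_1v\wedge dt,\\
(\omega_3+dt)\wedge\omega_1&=\alpha_2v\wedge dt,\\
\omega_1\wedge\omega_2&=\alpha_3v\wedge dt .
\end{aligned}
\end{equation}
If $\alpha_3\equiv0$, then $\omega_1,\omega_2$ come from a curve $B$ of genus $2$. On $F$, the form $v=-2\omega_1\omega_2/(\alpha_1\omega_1+\alpha_2\omega_2)$ is then the pullback of a meromorphic form on $B$. That form has no poles, since $v$ has none. So $v\in W$, which is absurd.

Hence $\alpha_3\not\equiv0$, and $Q$ is smooth for general $t$. The plane $v=0$ meets $Q$ in the two lines $\{v=\omega_1=0\}$ and $\{v=\omega_2=0\}$, each of which cuts a divisor of degree $3$ on $F$. As $u_1u_2=0$, we may assume by symmetry that $u_1\equiv0$. Then \eqref{EORD} gives $u_2\dot\gamma_1=u_3\dot\gamma_1=0$. So $\gamma_1$ is constant, and we take it to be $0$.

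Suppose that also $u_2\equiv0$. Then we may likewise take $\gamma_2=0$. Let $\nu_1,\nu_2$ be the orders of $\omega_1|_F,\omega_2|_F$ at $z=0$, for general $t$. Then $z^{\nu_i+1}$ divides $\varphi_i$ for $i=1,2$, so $z^{\nu_1+\nu_2+1}$ divides $\omega_1\wedge\omega_2$. By \eqref{ERANK2}, $\nu>\nu_1+\nu_2$. But $Q=0$ on $F$ gives $\nu\le\nu_1+\nu_2$.

So $u_2\not\equiv0$. Every point of $\Gamma\cap F$ is then a multiple point of the divisor cut by the line $\{v=\omega_1=0\}$. A divisor of degree $3$ has at most one multiple point. Hence $\Gamma$ is a section. It is thus an elliptic curve, and the holomorphic forms $\omega_i|_\Gamma=\dot\gamma_i\,dt$ are constant multiples of $dt$.

From $Q=0$ we get $\nu_1\ge\nu$. Write $\varphi_1=c(t)z^{\nu+1}+\cdots$ and $v=(v_0(t)z^\nu+\cdots)dz$, where $v_0\not\equiv0$. The coefficients of $z^\nu$ in \eqref{ERANK2} give
\[
\alpha_3v_0=(\nu+1)c\,\dot\gamma_2,\qquad \alpha_2v_0=-(\nu+1)c\,(\dot\gamma_3+1).
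\]
Therefore $\beta=\alpha_2/\alpha_3$ is constant, and $(\omega_3+\beta\omega_2+dt)\wedge\omega_1=0$. On the other hand,
\[
Q=\omega_1(2\omega_2+\alpha_1v)+\alpha_3(\omega_3+\beta\omega_2)v .
\]
So $\omega_1/(\omega_3+\beta\omega_2)$ defines a ruling of $Q$ and has degree $3$ on $F$. This contradicts Lemma \ref{LEMCDF}(3).
\end{proof}

\subsection{A Differential Equation for the Fibers}

We may now assume that $Q=\omega_3^2+(\sum\alpha_i\omega_i)v$. Since $Q$ has rank $3$, we may also assume that $\alpha_1\not\equiv0$. We work over a small general disk in $C$ and scale $v$ so that $\alpha_1=1$. Put
\[
\sigma=\omega_1+\alpha_2\omega_2+\alpha_3\omega_3 .
\]
By \eqref{EADJ}, $\sigma\wedge\omega_3=0$ and $\sigma\wedge\omega_2=\omega_3\wedge dt$. Hence there are meromorphic functions $x,y$ with
\begin{equation}\label{EXY}
\omega_3=x\sigma,\qquad\omega_2=y\sigma+x\,dt .
\end{equation}
On $F$ we have $v=-x^2\sigma$, and $x$ defines the ruling of the cone $Q$, which has degree $3$. By Lemma \ref{LEMCDF}(3), applied to $\omega_1+\alpha_2\omega_2$ and $\omega_3$, the function $\alpha_2$ is not constant. We take $s=\alpha_2$ as a coordinate on the disk. From now on a dot denotes $\partial/\partial s$.

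The curve $F$ is a cubic section of $Q$ missing the vertex. So it has an equation $P(x,y)=0$, with coefficients depending on $s$, which is monic cubic in $y$ and has degree at most $6$ for the weights $\deg x=1$, $\deg y=2$. Moreover $\sigma|_F=k(s)\,dx/P_y$ with $k\ne0$.

The coefficient of $x^6$ in $P$ is nonzero. Otherwise $F$ would pass through the point $\sigma=\omega_2=\omega_3=0$ of $\PP^3$. At that point $\varphi_z=0$, so $v=0$ by \eqref{ECROSS}, which is impossible.

Let $\partial$ be the meromorphic vector field with $ds(\partial)=1$ and $\sigma(\partial)=0$. For any function $\psi$ we have $d\psi\wedge\sigma=(\partial\psi)\,ds\wedge\sigma$. Also $d\sigma=\ell\,ds\wedge\sigma$, where $\ell=y+\dot\alpha_3x$. As $\omega_3$ and $\omega_2$ are closed, \eqref{EXY} gives
\begin{equation}\label{EFLOW}
\partial x=-\ell x,\qquad\partial y=-\ell y+\kappa P_y,\qquad\text{where }\kappa=\dot t/k .
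\end{equation}
Applying $\partial$ to $P=0$, we conclude that
\begin{equation}\label{EPDE}
\dot P-\ell(xP_x+yP_y)+\kappa P_y^2\equiv0\pmod P .
\end{equation}

Write the part of $P$ of weight $6$ as $x^6p(y/x^2)$. Then $p(Y)$ is a monic cubic with $p(0)\ne0$. The terms of weight $8$ in \eqref{EPDE} show that $p$ divides $p'\cdot(Y^2+\kappa p')$. At a multiple root of $p$ the second factor would not vanish, and the first would vanish to lower order than $p$. So $p$ has simple roots and divides $Y^2+\kappa p'$. This quadratic must then be zero. Hence
\[
\kappa=-\tfrac13,\qquad p=Y^3+p(0).
\]

We now normalize the coordinates. The coefficient of $y^2$ in $P$ has degree at most $1$ in $x$, so a substitution $y\mapsto y+k_0(s)+k_1(s)x$ removes it. After this substitution $\ell=y+k_0+\ell_1(s)x$, and the formula for $\partial y$ acquires the extra terms $-k_0y+\varepsilon$, with $\varepsilon$ of degree at most $1$ in $x$. Next choose $\beta(s)$ with $\dot\beta=-k_0\beta$, and replace $x,y,P,ds,\partial$ by $x/\beta$, $y/\beta^2$, $P/\beta^6$, $\beta^2ds$, $\partial/\beta^2$. This removes $k_0$. We arrive at
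\[
P=y^3+a(x)y+b(x),\qquad a=\sum_{i\le3}a_ix^i,\quad b=\sum_{i\le6}b_ix^i,\quad b_6\ne0,
\]
and, with new $\ell_1$ and $\varepsilon$,
\begin{equation}\label{EFLOW2}
\partial x=-(y+\ell_1x)x,\qquad\partial y=-(y+\ell_1x)y+\varepsilon-\tfrac13P_y .
\end{equation}
Since $k=-3\dot t$, we have
\begin{equation}\label{EOMEGA3}
\omega_3|_F=-3\,\frac{dt}{ds}\cdot\frac{x\,dx}{P_y},
\end{equation}
and this formula is unchanged by both normalizations.

Apply \eqref{EFLOW2} to $P$ and reduce modulo $P$. The coefficients of $y^2$, $y$ and $1$ give
\begin{align}
3\varepsilon&=xa'-3a,\label{E2}\\
\dot a&=xb'-6b+\ell_1x(xa'-2a),\label{E1}\\
\dot b&=\tfrac13a^2-\varepsilon a+\ell_1x(xb'-3b),\label{E0}
\end{align}
where a prime denotes $\partial/\partial x$. We compare powers of $x$.
\begin{itemize}
\item By \eqref{E2}, $a_2=0$ and $\varepsilon=-a_0-\frac23a_1x$.
\item The coefficient of $x^7$ in \eqref{E0} gives $3\ell_1b_6=0$, so $\ell_1=0$.
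\item The coefficients of $x^5,x^4,x^2$ in \eqref{E1} give $b_5=b_4=b_2=0$.
\item The coefficient of $x^2$ in \eqref{E0} gives $a_1^2=0$.
\item The coefficient of $x$ in \eqref{E1} gives $b_1=0$.
\end{itemize}
Therefore $F$ has the equation
\begin{equation}\label{ECURVE}
\boxed{y^3+(a_3x^3+a_0)y+b_6x^6+b_3x^3+b_0=0}
\end{equation}
and the remaining equations are
\begin{equation}\label{EODE}
\dot a_0=-6b_0,\quad\dot b_0=\tfrac43a_0^2,\quad\dot a_3=-3b_3,\quad\dot b_3=\tfrac53a_0a_3,\quad\dot b_6=\tfrac13a_3^2 .
\end{equation}

Let $\varpi=e^{2\pi i/3}$. The map $x\mapsto\varpi x$ is an automorphism of \eqref{ECURVE}. Among the forms $(1,x,x^2,y)\,dx/P_y$, it fixes only $x^2dx/P_y$, which spans $L$. So the quotient is an elliptic curve from which $v$ is pulled back. Since $3$ is prime, the quotient map is $F\to E=J/A$. In particular $n=3$.

\subsection{Solving the Equation}\label{SSECSOL}

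By \eqref{EODE}, $\wp=-\frac43a_0$ satisfies $\ddot\wp=6\wp^2$. The constant $\dot\wp^2-4\wp^3=\frac{64}{27}(4a_0^3+27b_0^2)$ is nonzero, because \eqref{ECURVE} is smooth along $x=0$. After a constant rescaling and a translation of $s$, the function $\wp$ is the Weierstrass function with $\dot\wp^2=4\wp^3-4$. Put $\xi=\wp(s/2)$ and $\zeta=\dot\xi$. Then
\[
\zeta^2=\xi^3-1,\qquad ds=\frac{d\xi}\zeta,\qquad\wp=\frac{\xi^4+8\xi}{4\zeta^2}.
\]
Next, $\ddot a_3=\frac{15}4\wp a_3$. One checks that $\xi\zeta^{-3/2}$ and $(\xi^3+2)\zeta^{-3/2}$ solve this equation. So the solutions of \eqref{EODE} are
\begin{equation}\label{ESOL}
\begin{gathered}
a_0=-\tfrac34\wp,\qquad b_0=\tfrac18\dot\wp,\qquad
a_3=\frac{c_1\xi+c_2(\xi^3+2)}{\zeta^{3/2}},\qquad b_3=-\tfrac13\dot a_3,\\
b_6=c_3+\frac{3c_2^2(\xi^4-4\xi)-6c_1c_2\xi^2-c_1^2}{9\zeta^2},
\end{gathered}
\end{equation}
for $c=(c_1,c_2,c_3)\in\BC^3$. In the coordinates $(\zeta^{-1/2}x,y)$, the curve \eqref{ECURVE} is defined over the function field of $C_0$. When it is smooth, we let $X_c\to C_0$ be its relatively minimal model.

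\begin{lem}\label{LEMFLAT}
Let $\sigma_0=dx/P_y$. There are holomorphic $1$-forms $\eta_1,\eta_2,\eta_3$ on $X_c$, independent on $F$, such that on the fibers
\[
\zeta^{1/2}\sigma_0=\eta_1+\xi\eta_2,\qquad x\sigma_0=\eta_3 .
\]
\end{lem}

\begin{proof}
Let $\partial=\partial_s-xy\,\partial_x-(y^2+a_0+\frac13P_y)\partial_y$. By \eqref{EODE}, $\partial P=-6yP$. The divergence of $\partial$ in $(x,y)$ is $-5y$. Since $\sigma_0$ is a residue of $dx\wedge dy/P$, its Lie derivative is $y\sigma_0$. It follows that $x\sigma_0$ has Lie derivative $0$, and $y\sigma_0$ has Lie derivative $-a_0\sigma_0-\frac13dx$.

So the periods of $x\sigma_0$ are constant, and those of $\sigma_0$ solve $\ddot\psi=\frac34\wp\psi$. The solutions of this equation are spanned by $\zeta^{-1/2}$ and $\xi\zeta^{-1/2}$. This defines flat classes $\eta_1,\eta_2,\eta_3$, which span the same space as $\sigma_0,y\sigma_0,x\sigma_0$. They are single-valued because $\zeta^{1/2}\sigma_0$ and $x\sigma_0$ are. By the theorem of the fixed part, they come from holomorphic $1$-forms on $X_c$.
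\end{proof}

\subsection{Proof of Theorem \ref{THMQ3}}

Both $\omega_3$ and $x\sigma_0$ have constant periods. By \eqref{EOMEGA3}, $s$ is therefore an affine function of $t$. The $j$-invariant of $E$ is then a nonconstant meromorphic function of $s\in\BC$, periodic for the lattices of both $C$ and $C_0$. So these lattices are commensurable.

Over a common \'etale cover of $C$ and $C_0$, the fibrations $X$ and $X_c$ are isomorphic over a disk. Continuing this isomorphism along a loop changes it by an automorphism of $F$. This automorphism is trivial on $W$, since $W$ has trivial monodromy in both fibrations. It is then trivial on $A$ and on $E^*[3]$, so it is the identity. Hence the isomorphism is global. \qed

\section{Numerical Computations and Examples}\label{SECNC}

Let $\delta$ be the total number of nodes in the fibers of the smooth semistable model over $C'$, divided by $D$. The invariants $K_f^2$ and $12\chi_f-K_f^2$, divided by the degree of the base change, do not increase under semistable reduction \cite{T}. Thus
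\begin{equation}\label{ETAN}
12\lambda-\delta\le K_f^2\le12\chi_f-\delta .
\end{equation}
Recall also that $K_X^2=K_f^2-8(g-1)(1-g(C))$.

\subsection{Proof of Theorem \ref{THM4}}

By Lemma \ref{LEMNONRED}, $R$ is not reduced for large $p_g(X)$. So $F\to E$ has a ramification point of index at least $3$, and $n\ge3$.

Let $\U\subset\Z$ be the locus where $F\to E$ is not a cyclic triple cover. By \S\ref{SECQ3}, no fibration as in the conclusion of Proposition \ref{PROPLIMIT} has its general fiber in $\U$. Hence, for large $p_g(X)$, we have $n=3$ and $F\to E$ is cyclic.

This cover has three branch points. Their local monodromies add up to zero in $\BZ/3$, so they are equal. There is thus a unique deck transformation which rotates by $\varpi$ at all three fixed points. By uniqueness it is defined over the function field of $C$. It acts biregularly on the minimal surface $X$, and $R=2\Gamma$.

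Lemma \ref{LEMNUM} now gives $K_f^2\ge8d$. By \eqref{ETAN} and Lemma \ref{LEMDELTA},
\[
K_f^2\le12\chi_f-\delta_0=8d+O(1),
\]
with no error term if $g(C)=1$. With \eqref{EDEG}, this gives the stated values of $K_X^2$. If $g(C)=1$, then $A$ is constant over the \'etale cover $\widetilde C$, and Theorem \ref{THMQ3} applies to $X\times_C\widetilde C$.

It remains to give examples. Take $c=(1,0,c_3)$ with $c_3$ general. For fixed general $s$, the curves \eqref{ECURVE} form a pencil in $c_3$, and they are smooth along its base locus $x=0$. So the general fiber is smooth, by Bertini's theorem. The curve $E$ is the double cover of the $y$-line branched at $\infty$ and at the roots of
\[
(a_3y+b_3)^2-4b_6(y^3+a_0y+b_0).
\]
At a zero of $b_6$ these four points collide in two pairs, so $j(E)$ has a pole. Thus $X_c$ is not isotrivial, and by Lemma \ref{LEMFLAT} its Hodge bundle is $L\oplus\CO^{3}$ with $\deg L>0$.

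Let $X^{(k)}$ be the pullback of $X_c$ under multiplication by $3k$ on $C_0$. Then
\begin{equation}\label{ETWOFORMS}
H^0(K_{X^{(k)}})=H^0([3k]^*L)\oplus\langle\eta_1,\eta_2,\eta_3\rangle\wedge ds .
\end{equation}
We let $\BZ/3$ act on $X^{(k)}$ in one of two ways.
\begin{itemize}
\item Combine $x\mapsto\varpi x$ with a translation of order $3$ of the base. The quotient is fibered over an elliptic curve.
\item Lift the automorphism $(\xi,\zeta,x,y)\mapsto(\varpi\xi,\zeta,\varpi^2x,\varpi^2y)$ of $X_c$, fixing the origin of the base. It multiplies $\eta_1,\eta_2,\eta_3,ds$ by $\varpi,1,1,\varpi$, the $\eta_i$ being taken modulo $ds$. The quotient is fibered over $\PP^1$.
\end{itemize}
In both cases the second summand of \eqref{ETWOFORMS} has no invariants, while the dimension of the invariants in the first tends to infinity with $k$. So the minimal models of the quotients are canonically fibered of relative genus $4$, with unbounded $p_g$. \qed

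\subsection{Proof of Theorem \ref{THM3}}

If $n=2$, then $F$ is bielliptic and $R$ is reduced. Lemma \ref{LEMNUM} gives $K_f^2\ge6d$, so $K_X^2\ge6p_g(X)-10$.

Let $n\ge3$. Apply Proposition \ref{PROPLIMIT} to the hyperelliptic locus of $\Z$. By Lemma \ref{LEMCDF}(2), $F$ is not hyperelliptic for large $p_g(X)$. The hyperelliptic divisor in $\overline\m_3$ has class $9\lambda-\delta_0-3\delta_1$ \cite{HM}, so $\delta_1=\delta-\delta_0\le3\lambda-\delta_0/3$. By \eqref{ETAN}, \eqref{ELAMBDA} and Lemma \ref{LEMDELTA},
\[
K_f^2\ge9\lambda-\frac23\delta_0=\Big(9-\frac8n\Big)d+O(1)\ge\frac{19}3d+O(1).
\]
This proves both inequalities for large $p_g(X)$.

For equality we use a standard example. On a general abelian surface with a polarization of type $(1,2)$, the polarization defines a pencil of curves of genus $3$ with four base points \cite{Ba}. Blowing them up gives a fibration over $\PP^1$ with $K_f^2=12$ and $\E=\CO(2)\oplus\CO^2$. Pull it back by a general map $\PP^1\to\PP^1$ of degree $k\ge2$. The result is a minimal canonically fibered surface with $p_g=2k-1$ and $K^2=12k-16=6p_g-10$. \qed

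\end{document}
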